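\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbf U}
\newcommand{\ff}{\mathbf f}
\newcommand{\BB}{\mathbf B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
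\newcommand{\cJ}{\mathcal J}
\newcommand{\tU}{\widetilde{\U}}
\newcommand{\tUi}{\widetilde{\U}^\imath}
\newcommand{\hUi}{\widehat{\U}^\imath}
\newcommand{\cUi}{\check{\U}^\imath}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\frac12}
\newcommand{\dL}{\partial^L}
\newcommand{\dR}{\partial^R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title[Dual canonical bases and the center]{Dual canonical bases of $\imath$quantum groups: twisted traces and the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the center of every quasi-split universal $\imath$quantum group of finite type is spanned by a subset of its dual canonical basis. The central basis elements are given by a closed formula, as twisted traces on simple modules of the ambient quantum group. They multiply exactly like the irreducible characters of an orbit Lie algebra. The starting point is a formula for the bar-involution, in which Lusztig's quasi-$R$-matrix acts with one leg on each side of the quantum unipotent coordinate ring. The same formula derives the whole dual canonical basis from the canonical basis of the modified quantum group.
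\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The dual canonical bases of the two halves of a quantum group extend to a basis of the Drinfeld double $\tU$. Qin \cite{Q16} obtained such a basis in type ADE from cyclic quiver varieties, and Berenstein and Greenstein \cite{BG17} constructed their double canonical basis algebraically.

The double $\tU$ is the diagonal case of the universal $\imath$quantum groups $\tUi$ \cite{LW22}, whose central reductions are Letzter's coideal subalgebras \cite{Let99,Ko14}. For Dynkin $\imath$quivers, Lu and Wang \cite{LW21} extended Qin's construction to $\tUi$. Lu and Pan \cite{LP25} constructed the dual canonical basis from the Hall basis by Lusztig's Lemma. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW2} then treated all quasi-split finite types, proved braid group invariance, and identified the basis of $\tU$ with that of \cite{BG17}.

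These algebraic constructions are recursive, and they do not say what the basis elements mean in representation theory. For quantum groups, Berenstein and Greenstein predicted that the quantum traces on simple modules are basis elements \cite[Conjecture 1.26]{BG17}, and they proved this for $\mathfrak{sl}_2$. According to this prediction, the basis contains a copy of the representation ring together with its basis of simple modules.

The center of an $\imath$quantum group was determined by Kolb and Letzter \cite{KL08}. Kolb \cite{Ko20} realized it by traces of the universal $K$-matrix and related it to twisted character rings. Song and Zhang \cite{SZ26} showed that Kolb's elements are integral and found their leading terms.

\subsection{Goal}

Our goal is to prove the analogue of the Berenstein--Greenstein prediction for all quasi-split $\imath$quantum groups of finite type. This includes the non-simply-laced types and type AIII$_{2r}$, which do not come from Dynkin $\imath$quivers. We also connect the dual canonical basis of $\tUi$ with Lusztig's canonical basis of the modified quantum group $\dot\U$. The existence of a direct connection between dual canonical bases and canonical bases of modified algebras is raised as a question in the introduction of \cite{CLPRW2}.

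\subsection{Main results}

Let $\fg$ be a semisimple Lie algebra with root lattice $Q$, weight lattice $P$ and a diagram involution $\tau$. We enlarge $\tUi$ to an algebra $\cUi$ whose Cartan elements $\K_\beta$ are indexed by $\beta\in P$. Lusztig's algebra $\ff$ has a linear embedding $\iota$ into $\cUi$, which for $\imath$quivers is the inclusion of the Hall algebra in the $\imath$Hall algebra. Let $\BB$ be the canonical basis of $\ff$, and let $\{b^\vee\}$ be its dual for a rescaled form $\langle\cdot,\cdot\rangle$. The dual canonical basis element $\fL_{\beta,b}$ is the bar-invariant element congruent to $\K_\beta\diamond\iota(b^\vee)$ modulo $v^{-1}$; see \S\ref{subsec:dcb}.

We first compute the bar-involution on $\iota(\ff)$ in closed form (Proposition~\ref{prop:bar}). The formula makes sense on the quantum coordinate ring $\cO$, the restricted dual of $\dot\U$. There it produces a basis $\{c^\tau\}$ indexed by the canonical basis $\dot\BB$ of $\dot\U$. This is the dual of the basis given by Lusztig's tensor product construction, applied to the left and the $\tau$-twisted right action on $\dot\U$.

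\begin{mainthm}[Theorem~\ref{thm:A}]
Restriction to the Borel part defines a surjection $\pi:\cO\to\cUi$. It sends $c^\tau$ to $\fL_{-\mu,b}$ if $c=1_\mu b^+$ with $\mu\in P$ and $b\in\BB$, and it sends every other $c^\tau$ to $0$. The image of each term of the Peter--Weyl filtration of $\cO$ is spanned by dual canonical basis elements.
\end{mainthm}

Put $\vartheta=-w_0\tau$, and let $P^+_\vartheta$ be the set of dominant weights fixed by $\vartheta$. For $\la\in P^+_\vartheta$, the simple module $V(\la)$ has an involution $J$ which permutes its canonical basis and exchanges the actions of $e_i$ and $f_{\tau i}$. Define $t_\mu\in\ff_{\mu+\tau\mu}$ by $\langle t_\mu,u\rangle=\tr(u^+J\mid V(\la)_\mu)$, and set
\[
Z_\la=\sum_{\mu}(-1)^{\hgt(\la-\mu)}\,
v^{\hf(\mu+\rho,\mu+\rho)-\hf(\la+\rho,\la+\rho)}\;\K_{-\mu}\diamond\iota(t_\mu).
\]

\begin{mainthm}[Theorems~\ref{thm:basis} and~\ref{thm:center}]
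Each $Z_\la$ belongs to the dual canonical basis. The dual canonical basis elements
\[
\K_\beta Z_\la\qquad(\la\in P^+_\vartheta,\ \beta\in P,\ \tau\beta=\beta)
\]
form a basis of the center of $\cUi$. Those with $\beta-\la\in Q$ form a basis of the center of $\tUi$.
\end{mainthm}

The set $P^+_\vartheta$ is the set of dominant weights of the orbit Lie algebra $\fg_\vartheta$; see \S\ref{subsec:orbit}.

\begin{mainthm}[Theorem~\ref{thm:mult}]
We have $Z_\la Z_{\la'}=\sum_\nu N_{\la\la'}^\nu Z_\nu$, where the $N_{\la\la'}^\nu$ are the tensor product multiplicities of $\fg_\vartheta$. In particular, these structure constants are nonnegative integers in every type.
\end{mainthm}

The ring which appears is in general not the representation ring of the fixed point subalgebra of $\fg$. In split type $E_8$ it is that of $E_8$, and in split type $E_6$ it is that of $F_4$.

The $\imath$quantum group is described by the star product of \cite{KY20,CLPRW1}. Viewing it through $\cO$ is suggested by the reflection equation algebras of \cite{KS09}, and the $Z_\la$ are modeled on the traces of \cite{Dr90,Ko20}. The size of the center is already in \cite{KL08}. What is added here is its compatibility with the dual canonical basis. The proof uses the quantum Casimir operator twice. Its eigenvalue equation says that $Z_\la$ is bar-invariant. The conjugate equation is a sum of squares, which bounds the degrees of the coefficients of $Z_\la$.

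We do not treat Satake diagrams with black nodes or Kac--Moody types, and we prove no positivity outside the center. Theorem~A concerns $\dot\U$ and does not involve the $\imath$canonical basis of $\dot\U^\imath$.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:bar} gives the product and bar formulas and proves Theorem~A. Theorem~B is proved in Section~\ref{sec:trace}, and Theorem~C in Section~\ref{sec:mult}.

\section{Quantum groups and $\imath$quantum groups}\label{sec:pre}

Let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix of $\fg$, with $(\al_i,\al_j)=d_ic_{ij}$ for positive integers $d_i$. Let $Q^+=\sum_i\mathbb N\al_i$, let $\hgt$ be the height, and let $\rho\in P$ satisfy $(\rho,\al_i)=d_i$. Fix an involution $\tau$ of $\I$ preserving the form, possibly the identity. We work over $\F=\Q(v^{1/2})$ and write $\ep_i=v^{d_i}-v^{-d_i}$. \emph{In formulas about a generator $B_i$, the letter $j$ always means $\tau i$.}

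\subsection{The algebra $\ff$}

We use the following from \cite{Lus93}: the algebra $\ff=\bigoplus_{\ga\in Q^+}\ff_\ga$ with generators $\theta_i$; its canonical basis $\BB$; the antilinear involution $\psi$ and the linear anti-involution $\sigma$, both fixing the $\theta_i$; and the form $(\cdot,\cdot)$, with dual basis $\{b^*\}$. We write $|y|$ for the degree of $y$, and $\ov y=\sigma\psi(y)$.

For a monomial $u=\theta_{i_1}\cdots\theta_{i_n}$, let $u_{\hat p}$ be the monomial with the $p$th letter deleted. Let $l_p$ and $r_p$ be the degrees of the parts to the left and to the right of that letter. Define
\[
\dL_iu=\sum_{p:\,i_p=i}v^{\hf(\al_i,l_p-r_p)}u_{\hat p},\qquad
\dR_iu=\sum_{p:\,i_p=i}v^{-\hf(\al_i,l_p-r_p)}u_{\hat p}.
\]
These are the maps ${}_ir$ and $r_i$ of \cite[1.2.13]{Lus93} multiplied by $v^{-\hf(\al_i,|u|-\al_i)}$. Both commute with $y\mapsto\ov y$, and
\begin{equation}\label{eq:leib}
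\begin{aligned}
\dL_i(xy)&=v^{-\hf(\al_i,|y|)}\dL_i(x)\,y+v^{\hf(\al_i,|x|)}x\,\dL_i(y),\\
\dR_i(xy)&=v^{\hf(\al_i,|y|)}\dR_i(x)\,y+v^{-\hf(\al_i,|x|)}x\,\dR_i(y).
\end{aligned}
\end{equation}

For $\ga=\al_{i_1}+\dots+\al_{i_n}$ put $\ep_\ga=\prod_p\ep_{i_p}$ and
$s(\ga)=\sum_{p<q}(\al_{i_p},\al_{i_q})=\hf(\ga,\ga)-(\rho,\ga)$.
On $\ff_\ga$ we rescale the form to
$\langle\cdot,\cdot\rangle=v^{-\hf s(\ga)-(\rho,\ga)}\ep_\ga\,(\cdot,\cdot)$.
This form is symmetric and nondegenerate, $\langle1,1\rangle=1$, and
\begin{equation}\label{eq:adj}
\langle\theta_iy,u\rangle=\langle y,\dL_iu\rangle,\qquad
\langle y\theta_i,u\rangle=\langle y,\dR_iu\rangle .
\end{equation}
Induction on the degree gives $\langle\ov y,\psi u\rangle=\ov{\langle y,u\rangle}$. Hence the basis $\{b^\vee\}$ dual to $\BB$ for $\langle\cdot,\cdot\rangle$ satisfies $\ov{b^\vee}=b^\vee$. It is the rescaled dual canonical basis of $\ff$.

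Define
\[
\Theta_\ga=v^{\hf(\ga,\ga)}\sum_{b\in\BB_\ga}b\otimes b^*
=v^{\hf s(\ga)}\ep_\ga\sum_{b\in\BB_\ga}b\otimes b^\vee ,
\]
and $\Theta_\ga=0$ for $\ga\notin Q^+$. We abbreviate $\Theta_\ga=\sum a\otimes a'$. This tensor is symmetric, and \eqref{eq:adj} gives
\begin{equation}\label{eq:rec}
\begin{aligned}
(\dR_i\otimes1)\Theta_{\ga+\al_i}&=\ep_iv^{\hf(\al_i,\ga)}\,\Theta_\ga(1\otimes\theta_i),\\
(\dL_i\otimes1)\Theta_{\ga+\al_i}&=\ep_iv^{\hf(\al_i,\ga)}\,(1\otimes\theta_i)\Theta_\ga,
\end{aligned}
\end{equation}
together with the same identities with the two factors exchanged. Since $\psi(b^\vee)=\sigma(b^\vee)$, we have
\begin{equation}\label{eq:barTheta}
(\psi\otimes\psi)\Theta_\ga=(-1)^{\hgt\ga}v^{(\rho,\ga)}\sum_{b\in\BB_\ga}b\otimes\sigma(b^*).
\end{equation}
Up to $1\otimes\sigma$, the right side is the component of degree $\ga$ of the quasi-$R$-matrix \cite[4.1.2]{Lus93}. Two consequences will be used. First, $\Theta_\ga$ lies in the $\Z[v,v^{-1}]$-span of $\BB\otimes\BB$ \cite[24.1.6]{Lus93}. Second, $\sum_\ga\Theta_\ga$ and its image under $\psi\otimes\psi$ are mutually inverse in the completion of $\ff\otimes\ff^{\rm op}$ \cite[4.1.3]{Lus93}.

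\subsection{Quantum groups}

Let $\U$ be the Drinfeld--Jimbo quantum group with generators $e_i,f_i,k_i^{\pm1}$, where $[e_i,f_i]=(k_i-k_i^{-1})/\ep_i$ and $k_i$ acts by $v^{(\al_i,\mu)}$ in weight $\mu$. For $u\in\ff$, let $u^+$ and $u^-$ be its images under $\theta_i\mapsto e_i$ and $\theta_i\mapsto f_i$. On vectors of weight $\mu$, moving $f_i$ past each letter gives
\begin{equation}\label{eq:comm}
\ep_i(u^+f_i-f_iu^+)=v^{h}(\dR_iu)^+-v^{-h}(\dL_iu)^+,
\qquad h=\big(\al_i,\mu+\tfrac12(|u|-\al_i)\big).
\end{equation}
Put $T_\ga=\sum a^+\otimes a'^-$. By \eqref{eq:rec} and \eqref{eq:comm}, when the first factor acts on vectors of weight $\mu$,
\begin{equation}\label{eq:T}
[T_{\ga+\al_i},f_i\otimes1]=v^{(\al_i,\mu+\ga)}\,T_\ga(1\otimes f_i)-v^{-(\al_i,\mu)}\,(1\otimes f_i)T_\ga .
\end{equation}

Let $V(\la)$ be the simple module with highest weight vector $\eta$. Its canonical basis $\BB(\la)$ consists of the nonzero vectors $b^-\eta$. Let $\eta^-\in\BB(\la)$ be the vector of lowest weight. For $\mu\in\la+Q$ put
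\[
n(\mu)=\tfrac12\big((\la,\la)-(\mu,\mu)\big),\qquad d(\mu)=n(\mu)+(\rho,\la-\mu),
\]
and $\chi_\la(\mu)=(-1)^{\hgt(\la-\mu)}v^{-d(\mu)}$. The exponents are integers, and
\begin{equation}\label{eq:chi}
\chi_\la(\la)=1,\qquad\chi_\la(\mu-\al_i)=-v^{-(\al_i,\mu)}\chi_\la(\mu).
\end{equation}

Let $S$ be the symmetric form on $V(\la)$ with $S(\eta,\eta)=1$ and $S(e_ix,y)=S(x,f_iy)$. The form of \cite[19.1.2]{Lus93} is $(\cdot,\cdot)=v^{-n(\mu)}S$ on $V(\la)_\mu$. Let $\mathbb A=\Q[[v^{-1}]]\cap\Q(v)$. Both $\BB$ and $\BB(\la)$ are \emph{almost orthonormal} for $(\cdot,\cdot)$, meaning that their Gram matrices are congruent to the identity modulo $v^{-1}\mathbb A$ \cite[14.2.3, 19.3.3]{Lus93}.

\subsection{The $\imath$quantum groups}

We follow the conventions of \cite{LP25,CLPRW2}. The double $\tU$ is generated by $E_i$, $F_i$ and commuting invertible elements $K_i,K_i'$. The relations are the quantum Serre relations and
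\begin{gather*}
[F_i,E_l]=\delta_{il}\,\ep_i(K_i-K_i'),\\
K_iE_l=v^{(\al_i,\al_l)}E_lK_i,\qquad K_iF_l=v^{-(\al_i,\al_l)}F_lK_i,\\
K_i'E_l=v^{-(\al_i,\al_l)}E_lK_i',\qquad K_i'F_l=v^{(\al_i,\al_l)}F_lK_i'.
\end{gather*}
The algebra $\hUi\subset\tU$ is generated by
\[
B_i=F_i+E_{\tau i}K_i',\qquad\K_i=v^{\hf(\al_i,\al_{\tau i})}K_iK'_{\tau i},
\]
and $\tUi$ is obtained by inverting the $\K_i$. Give $F_i,K_i,K_i'$ degree $\al_i$ and $E_i$ degree $0$. Then $\deg B_i=\al_i$, $\deg\K_\beta=\beta+\tau\beta$, and
\[
\K_\beta X=v^{(\tau\beta-\beta,\deg X)}X\K_\beta .
\]
The same rules, for $\beta\in P$, define the algebra $\cUi=\F[P]\otimes_{\F[Q]}\tUi$. Its bar-involution is the antilinear anti-automorphism fixing all $B_i$ and $\K_\beta$. It commutes with the action $\K_\beta\diamond X=v^{\hf(\beta-\tau\beta,\deg X)}\K_\beta X$. For homogeneous $Y$,
\begin{equation}\label{eq:diamond}
\begin{aligned}
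(\K_\beta\diamond X)Y&=v^{-\hf(\beta-\tau\beta,\deg Y)}\K_\beta\diamond(XY),\\
Y(\K_\beta\diamond X)&=v^{\hf(\beta-\tau\beta,\deg Y)}\K_\beta\diamond(YX).
\end{aligned}
\end{equation}

We need the following basis theorem; see \cite[Proposition 6.2]{Ko14}, and \cite{LW22,CLPRW1} for the universal version. If a set of monomials in the $\theta_i$ is a basis of $\ff$, then the same monomials in the $B_i$ form a basis of $\tUi$ over $\F[\K_i^{\pm1}\mid i\in\I]$.

\begin{lemma}[cf.\ \cite{KY20,CLPRW1}]\label{lem:iota}
There is a unique degree preserving linear map $\iota:\ff\to\hUi$ with $\iota(1)=1$ and
\begin{equation}\label{eq:R0}
\iota(y)B_i=\iota(y\theta_i)+\ep_iv^{-\hf(\al_i,|y|)}\,\K_j\diamond\iota(\dL_jy).
\end{equation}
The map $\iota$ is injective, and $\cUi=\bigoplus_{\beta\in P}\K_\beta\diamond\iota(\ff)$. The summands with $\beta\in Q$ span $\tUi$, and those with $\beta\in Q^+$ span $\hUi$.
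\end{lemma}

\begin{proof}
Identify $\ff$ with the subalgebra generated by the $F_i$. The right module $\tU/\sum_lE_l\tU$ is $\bigoplus_{\beta,\beta'\in Q}\ff K_\beta K'_{\beta'}$. In this module, with $\nu=|y|-\al_j$,
\[
yB_i=yF_i+\ep_iv^{-\hf(\al_j,\nu)}\dL_j(y)K_jK_i'-\ep_iv^{\hf(\al_j,\nu)}\dR_j(y)K_j'K_i' .
\]
So $\tUi$ preserves the filtration by $\hgt(\beta'-\beta)$, and the last term vanishes in the associated graded module. There $\bigoplus_{\beta\in Q}\ff\K_\beta$ is a submodule. The map $X\mapsto1\cdot X$ from $\tUi$ to this submodule is unitriangular on monomials, so it is bijective by the basis theorem.

Let $\iota(y)$ be the preimage of $y$. For $y'$ of degree $\nu$ we have
\[
\iota(y')K_jK_i'=v^{-\hf(\al_i,\al_j)+\hf(\al_j-\al_i,\nu)}\,\K_j\diamond\iota(y'),
\]
which gives \eqref{eq:R0}. Uniqueness and the statement on $\hUi$ follow from \eqref{eq:R0} by induction on the degree.
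\end{proof}

We write $[\beta,y]=\K_\beta\diamond\iota(y)$. If this element has degree $D$, then \eqref{eq:diamond} and \eqref{eq:R0} give
\begin{equation}\label{eq:R}
[\beta,y]B_i=v^{\hf(\al_j-\al_i,\beta)}[\beta,y\theta_i]
+\ep_iv^{(\al_j,\beta)-\hf(\al_i,D)}[\beta+\al_j,\dL_jy].
\end{equation}

\section{Dual canonical bases via the modified quantum group}\label{sec:bar}

\subsection{The multiplication}

Define commuting actions of $\ff$ on itself by
\[
\langle x\triangleleft a,u\rangle=\langle x,au\rangle,\qquad
\langle a\triangleright x,u\rangle=\langle x,ua\rangle .
\]
Thus $x\triangleleft\theta_i=\dL_ix$ and $\theta_i\triangleright x=\dR_ix$. The next formula is the star product of \cite{KY20,CLPRW1}. We prove it because we need the exact powers of $v$.

\begin{proposition}\label{prop:prod}
For $x\in\ff_\xi$ and $y\in\ff_\nu$,
\[
\iota(x)\iota(y)=\sum_{\ga\in Q^+}v^{\phi(\ga,\xi,\nu)}
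\sum\big[\ga,(x\triangleleft a)(\tau a'\triangleright y)\big],
\]
where $\Theta_\ga=\sum a\otimes a'$ and
$\phi(\ga,\xi,\nu)=-\hf(\tau\ga,\xi)-\hf(\ga,\nu)+\hf(\ga,\tau\ga)$.
\end{proposition}

\begin{proof}
Write $x*y$ for the right side, so $x*1=\iota(x)$. By \eqref{eq:diamond}, \eqref{eq:R0} and induction on $\hgt\nu$, it suffices to prove
\begin{equation}\label{eq:ind}
(x*y)B_i=x*(y\theta_i)+\ep_iv^{-\hf(\al_i,\nu)+\hf(\al_j-\al_i,\xi)}\,\K_j\diamond(x*\dL_jy).
\end{equation}
Put $x'=x\triangleleft a$, $y'=\tau a'\triangleright y$ and $\phi=\phi(\ga,\xi,\nu)$. By \eqref{eq:R} and \eqref{eq:leib}, the left side is the sum of the terms
\[
v^{\phi+\hf(\al_j-\al_i,\ga)}[\ga,x'y'\theta_i]
+\ep_iv^{\phi+p}[\ga+\al_j,\dL_j(x')y']
+\ep_iv^{\phi+q}[\ga+\al_j,x'\dL_j(y')],
\]
where
\begin{align*}
p&=(\al_j,\ga)-\tfrac12(\al_i,\xi+\nu)-\tfrac12(\al_j,\nu-\tau\ga),\\
q&=\tfrac12(\al_j,\ga+\xi)-\tfrac12(\al_i,\xi+\nu).
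\end{align*}
Since $\phi(\ga,\xi,\nu-\al_j)=\phi+\hf(\al_j,\ga)$, the third terms add up to the last term of \eqref{eq:ind}.

To expand $x*(y\theta_i)$, we get from \eqref{eq:adj} and \eqref{eq:leib} that
\[
\tau a'\triangleright(y\theta_i)=v^{\hf(\al_j,\ga)}y'\theta_i
+v^{-\hf(\al_i,\nu+\al_i-\tau\ga)}\,\tau(\dR_ja')\triangleright y .
\]
The first summand gives the first terms above, because $\phi(\ga,\xi,\nu+\al_i)=\phi-\hf(\al_i,\ga)$. In the second summand, replace $\ga$ by $\ga+\al_j$ and apply \eqref{eq:rec}. This gives the second terms, because $x\triangleleft(a\theta_j)=\dL_jx'$ and
\[
\phi(\ga+\al_j,\xi,\nu+\al_i)=\phi-\tfrac12(\al_i,\xi)-\tfrac12(\al_j,\nu-\tau\ga).\qedhere
\]
\end{proof}

Taking $x=\theta_i$, we obtain for $[\beta,y]$ of degree $D$
\begin{equation}\label{eq:L}
B_i[\beta,y]=v^{\hf(\al_i-\al_j,\beta)}[\beta,\theta_iy]
+\ep_iv^{(\al_i,\beta)-\hf(\al_i,D)}[\beta+\al_i,\dR_jy].
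\end{equation}

\subsection{The bar-involution}

For $y\in\ff$, define $\Theta_\ga\circ y\in\ff$ by
\[
\langle\Theta_\ga\circ y,u\rangle=\sum\langle y,\,a\,u\,\tau(a')\rangle .
\]

\begin{proposition}\label{prop:bar}
For all $\beta\in P$ and $y\in\ff$, we have
$\ov{[\beta,y]}=\sum_{\ga\in Q^+}[\beta+\ga,\Theta_\ga\circ\ov y]$.
\end{proposition}

\begin{proof}
The right side defines an antilinear map $\Phi$ which fixes $1$ and commutes with $\diamond$. It suffices to prove $\Phi(B_iX)=\Phi(X)B_i$. By \eqref{eq:diamond} we may take $X=\iota(\ov y)$ with $y\in\ff_\nu$. By \eqref{eq:L}, the required identity is
\[
\sum_\ga[\ga,\Theta_\ga\circ(y\theta_i)]
-\ep_iv^{\hf(\al_i,\nu)}\sum_\ga[\ga+\al_i,\Theta_\ga\circ\dR_jy]
=\sum_\ga[\ga,\Theta_\ga\circ y]B_i .
\]
By \eqref{eq:R}, this is equivalent to
\begin{equation}\label{eq:three}
\begin{aligned}
\Theta_\ga\circ(y\theta_i)={}&\ep_iv^{\hf(\al_i,\nu)}\,\Theta_{\ga-\al_i}\circ\dR_jy
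+v^{\hf(\al_j-\al_i,\ga)}(\Theta_\ga\circ y)\theta_i\\
&+\ep_iv^{(\al_j,\ga-\al_j)-\hf(\al_i,\nu)}\,\dL_j(\Theta_{\ga-\al_j}\circ y).
\end{aligned}
\end{equation}
Pair the left side with $u$ of degree $\nu+\al_i-\ga-\tau\ga$. The result is $\sum\langle y,\dR_i(a\,u\,\tau a')\rangle$, and by \eqref{eq:leib}
\begin{align*}
\dR_i(a\,u\,\tau a')={}&v^{\hf(\al_i,\nu+\al_i-\ga)}\dR_i(a)\,u\,\tau a'
+v^{\hf(\al_j-\al_i,\ga)}a\,\dR_i(u)\,\tau a'\\
&+v^{-\hf(\al_i,\nu+\al_i-\tau\ga)}a\,u\,\tau(\dR_ja').
\end{align*}
After \eqref{eq:rec} is applied to the first and last of these, the three terms become the three terms of \eqref{eq:three}, in the same order.
\end{proof}

\subsection{Dual canonical bases}\label{subsec:dcb}

Let $\cL$ be the $\Z[v^{-1}]$-span of the basis $\{[\beta,b^\vee]\mid\beta\in P,\ b\in\BB\}$. By Proposition~\ref{prop:bar} and the integrality of $\Theta_\ga$, the bar-involution is unitriangular in this basis with entries in $\Z[v,v^{-1}]$. In particular, a bar-invariant element of $v^{-1}\cL$ is zero. Lusztig's Lemma \cite[24.2.1]{Lus93} gives unique elements $\fL_{\beta,b}$ such that
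\begin{equation}\label{eq:dcb}
\ov{\fL_{\beta,b}}=\fL_{\beta,b},\qquad\fL_{\beta,b}\in[\beta,b^\vee]+v^{-1}\cL .
\end{equation}
They satisfy $\fL_{\beta,b}=\K_\beta\diamond\fL_{0,b}$ and form the \emph{dual canonical basis} of $\cUi$. Taking $\beta\in Q$ or $\beta\in Q^+$ gives bases of $\tUi$ and $\hUi$. This is the construction of \cite[Theorem B]{CLPRW2}.

\begin{remark}
For a Dynkin $\imath$quiver, take the second factor to be $[S_i]$ in the multiplication formula \cite[Proposition 3.3]{LR24}, recalled in \cite[\S3.4]{LP25}. For $y$ in the Hall algebra of the quiver, the formula reads
\[
y*B_i=y\theta_i+\ep_iv^{-(\al_i,|y|-\al_j)-\hf(\al_i,\al_j)}\,\K_j*{}_jr(y),
\]
which is \eqref{eq:R0}. So $\iota$ is the inclusion of Hall bases. By \cite[\S4.1]{LP25}, the rescaled Hall basis spans $\cL$ and agrees with $\{[\beta,b^\vee]\}$ modulo $v^{-1}\cL$. Hence \eqref{eq:dcb} is the basis of \cite[Theorem A]{LP25}.
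\end{remark}

\subsection{The modified quantum group}

Let $\dot\U=\bigoplus_{\mu\in P}1_\mu\dot\U$ be the modified quantum group, with canonical basis $\dot\BB$ and bar-involution $\psi$. Let $\cO\subset\dot\U^*$ be the span of the matrix coefficients of the modules $V(\la)$.

Let $\Sigma$ be a finite set of dominant weights which is closed under going down in the dominance order. The matrix coefficients of the $V(\la)$ with $\la\in\Sigma$ span a subspace $\cO_\Sigma$. These subspaces form the Peter--Weyl filtration. By \cite[Chapter 29]{Lus93}, the functionals $c^\vee$ dual to the elements $c\in\dot\BB$ form a basis of $\cO$, and each $\cO_\Sigma$ is spanned by a subset of it.

For $\varphi\in\cO$, put $\ov\varphi(x)=\ov{\varphi(\psi x)}$ and
\[
(\Psi\varphi)(x)=\sum_\ga\sum\ov\varphi\big(a^+\,x\,\tau(a')^+\big).
\]
The sum is finite, and $\Psi$ preserves each $\cO_\Sigma$. By the two facts following \eqref{eq:barTheta}, $\Psi$ is an involution whose matrix in the basis $\{c^\vee\}$ has entries in $\Z[v,v^{-1}]$. This matrix is unitriangular with respect to the left weight of $c$. So there is a unique $\Psi$-invariant element
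\[
c^\tau\in c^\vee+\sum_{c'\in\dot\BB}v^{-1}\Z[v^{-1}]\,c'^\vee ,
\]
and each $\cO_\Sigma$ is spanned by a subset of $\{c^\tau\}$.

\begin{remark}
Let one copy of $\U$ act on $\dot\U$ on the left. Let a second copy act on the right, through the anti-automorphism $e_i\mapsto f_{\tau i}$, $f_i\mapsto e_{\tau i}$, $k_i\mapsto k_{\tau i}$. By \eqref{eq:barTheta}, the transpose of $\Psi$ is $\psi$ followed by the quasi-$R$-matrix. Thus $\{c^\tau\}$ is dual to the basis given by the tensor product construction of \cite[\S27.3]{Lus93}, which is the diagonal case of \cite{BW18}.
\end{remark}

For $\varphi\in\cO$, define $\varphi_\mu\in\ff$ by $\langle\varphi_\mu,u\rangle=\varphi(1_\mu u^+)$. Set
\[
\pi:\cO\longrightarrow\cUi,\qquad\pi(\varphi)=\sum_{\mu\in P}[-\mu,\varphi_\mu].
\]

\begin{theorem}\label{thm:A}
If $c=1_\mu b^+$ with $\mu\in P$ and $b\in\BB$, then $\pi(c^\tau)=\fL_{-\mu,b}$. For all other $c\in\dot\BB$, we have $\pi(c^\tau)=0$. In particular, $\pi$ is surjective, and each $\pi(\cO_\Sigma)$ is spanned by dual canonical basis elements.
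\end{theorem}

\begin{proof}
The elements $1_\mu b^+$ are distinct members of $\dot\BB$ \cite[25.2.6]{Lus93}. Hence $\pi(c^\vee)$ equals $[-\mu,b^\vee]$ in the first case and $0$ in the second. It follows that $\pi(c^\tau)\in\pi(c^\vee)+v^{-1}\cL$.

By the definitions, $(\Psi\varphi)_\mu=\sum_\ga\Theta_\ga\circ\ov{\varphi_{\mu+\ga}}$. Proposition~\ref{prop:bar} therefore gives $\pi(\Psi\varphi)=\ov{\pi(\varphi)}$. So $\pi(c^\tau)$ is bar-invariant, and the uniqueness in \S\ref{subsec:dcb} identifies it.
\end{proof}

\section{Twisted traces and the center}\label{sec:trace}

\subsection{Twisted traces}

Fix $\la\in P^+_\vartheta$, that is, a dominant weight with $\tau\la=-w_0\la$. Write $V=V(\la)$ and $\chi=\chi_\la$. Composing the isomorphism of \cite[21.1.2]{Lus93} with the one induced by $\tau$, we get a linear map $J=J_\la:V\to V$ which permutes $\BB(\la)$ and satisfies
\begin{equation}\label{eq:J}
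Je_i=f_{\tau i}J,\qquad Jf_i=e_{\tau i}J,\qquad J(V_\mu)=V_{-\tau\mu}.
\end{equation}
Then $J\eta=\eta^-$ and $J^2=1$. For $\mu\in\la+Q$, define $t_\mu=t^\la_\mu\in\ff_{\mu+\tau\mu}$ by
\[
\langle t_\mu,u\rangle=\tr(u^+J\mid V_\mu),\qquad u\in\ff_{\mu+\tau\mu}.
\]
It is zero unless $\mu$ is a weight of $V$ and $\mu+\tau\mu\in Q^+$. For $b\in\BB$, the trace $\langle t_\mu,b\rangle$ is a bar-invariant element of $\Z[v,v^{-1}]$, so $\ov{t_\mu}=t_\mu$.

For $b$ of degree $\la+\tau\la$, the vector $b^+\eta^-=J(\tau(b)^-\eta)$ equals $\eta$ for exactly one $b=b_\la$, and it is zero for the others. Thus $t_\la=b_\la^\vee$. The \emph{twisted trace} is the element of degree zero
\[
Z_\la=\sum_\mu\chi(\mu)\,[-\mu,t_\mu]\in\cUi .
\]

\begin{example}
Write $C_\la=\K_\la\diamond Z_\la\in\hUi$, and let $\varpi_i$ be the fundamental weights.
\begin{enumerate}
\item In split type $A_1$,
\[
C_{n\varpi}=\sum_k(-1)^kv^{-k(n-k+1)}\begin{bmatrix}n-k\\k\end{bmatrix}\K^k\,\iota(\theta^{n-2k}).
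\]
For instance, $C_\varpi=B$ and $C_{2\varpi}=B^2-\K$.
\item In diagonal type $A_1\times A_1$, we get the Casimir element
\[
C_{\varpi_1+\varpi_2}=B_1B_2-v\K_1-v^{-1}\K_2 .
\]
\item In split type $A_2$,
\[
C_\rho=\iota(b_\rho^\vee)-v^{-1}\K_2\,\iota(\theta_1^2)-v^{-1}\K_1\,\iota(\theta_2^2)+2v^{-3}\K_1\K_2 .
\]
\item In type $A_2$ with $\tau\neq\mathrm{id}$,
\[
C_{\varpi_1}=\frac{v^{1/2}B_1B_2-v^{-1/2}B_2B_1}{v-v^{-1}}-(v+v^{-1})\K_1+\K_2 .
\]
\end{enumerate}
\end{example}

\subsection{The Casimir identity}

Put $\omega_\ga=\sum a'^-a^+\in\U$, where $\Theta_\ga=\sum a\otimes a'$. The next lemma is the eigenvalue equation for the quantum Casimir operator \cite[\S6.1]{Lus93}, in our normalization.

\begin{lemma}\label{lem:cas}
On $V_\mu$ we have $\sum_\ga\ov{\chi(\mu+\ga)}\,\omega_\ga=\chi(\mu)\,\mathrm{id}$.
\end{lemma}

\begin{proof}
Call the left side $\Omega_\mu$, and put $\zeta_\ga=\sum a'^-f_ia^+$. By \eqref{eq:T}, on $V_\mu$,
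\[
\omega_{\ga+\al_i}f_i=\zeta_{\ga+\al_i}+v^{(\al_i,\mu+\ga)}\zeta_\ga-v^{-(\al_i,\mu)}f_i\omega_\ga .
\]
Multiply by $\ov{\chi(\mu+\ga)}$ and sum over $\ga\in Q$. By \eqref{eq:chi} the terms $\zeta_\ga$ cancel, which leaves
\[
\Omega_{\mu-\al_i}f_i=-v^{-(\al_i,\mu)}f_i\,\Omega_\mu .
\]
Since $\Omega_\la=1$ and $V=\U^-\eta$, the lemma follows from \eqref{eq:chi} by induction on $\hgt(\la-\mu)$.
\end{proof}

Let $L$ be the $\mathbb A$-span of $\BB(\la)$. The following estimate is of the same kind as those behind the crystal lattice of $\cO$ in \cite{Ka93}.

\begin{lemma}\label{lem:bound}
Let $m\in\BB(\la)$ have weight $\mu_0$, let $b\in\BB$, and put $\mu=\mu_0+|b|$. If $\mu\neq\la$, then
\[
v^{-n(\mu_0)-(\rho,\la-\mu)}\,b^+m\in v^{-1}L .
\]
\end{lemma}

\begin{proof}
Conjugate Lemma~\ref{lem:cas} by the bar-involution of $V$, and use \eqref{eq:barTheta}. The signs cancel, and we obtain
\[
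\sum_\ga v^{(\rho,\ga)-d(\mu_0+\ga)}\sum_{b\in\BB_\ga}\sigma(b^*)^-b^+m=v^{d(\mu_0)}m .
\]
Apply $S(\cdot,m)$, and note that
\[
S(\sigma(b^*)^-b^+m,m)=v^{n(\mu_0+\ga)}\,(b^+m,b^{*+}m).
\]
For $u\in\ff_\ga$ put $x_u=v^{(\rho,\ga)-d(\mu_0)}u^+m$. The identity becomes
\[
\sum_{b\in\BB}(x_b,x_{b^*})=(m,m)\in1+v^{-1}\mathbb A .
\]
The left side is the square norm of the finite sum $\sum_bb^*\otimes x_b\in\ff\otimes V$, for the tensor product of the forms $(\cdot,\cdot)$. The basis $\{b^*\otimes m'\mid b\in\BB,\ m'\in\BB(\la)\}$ is almost orthonormal. Comparing leading terms at $v=\infty$, we see that all coordinates of this sum lie in $\mathbb A$. Moreover, the squares of their values at $v=\infty$ add up to $1$.

Since $\sigma$ permutes $\BB$, there is $b_0\in\BB$ with $\sigma(b_0)^-\eta=m$. Then $b_0^+m=S(m,m)\eta$, so
\[
x_{b_0}=(m,m)\,\eta\in\eta+v^{-1}L .
\]
This coordinate already contributes $1$. Hence $x_b\in v^{-1}L$ for every $b\neq b_0$. If $\mu\neq\la$, then $b\neq b_0$, and $x_b$ is the vector in the statement.
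\end{proof}

\subsection{Twisted traces are dual canonical}

\begin{theorem}\label{thm:basis}
For every $\la\in P^+_\vartheta$, we have $Z_\la=\fL_{-\la,b_\la}$.
\end{theorem}

\begin{proof}
We check the two conditions in \eqref{eq:dcb}. By \eqref{eq:J} and the cyclicity of the trace,
\[
\langle\Theta_\ga\circ t_{\mu+\ga},u\rangle
=\sum\tr(a^+u^+Ja'^-\mid V_{\mu+\ga})=\tr(u^+J\omega_\ga\mid V_\mu).
\]
So Proposition~\ref{prop:bar} and Lemma~\ref{lem:cas} give
\[
\ov{Z_\la}=\sum_{\mu,\ga}\ov{\chi(\mu+\ga)}\,[-\mu,\Theta_\ga\circ t_{\mu+\ga}]
=\sum_\mu\chi(\mu)[-\mu,t_\mu]=Z_\la .
\]

The term of $Z_\la$ with $\mu=\la$ is $[-\la,b_\la^\vee]$. For $\mu\neq\la$, the coefficient of $[-\mu,b^\vee]$ is
\[
\pm v^{-d(\mu)}\tr(b^+J\mid V_\mu)\in\Z[v,v^{-1}].
\]
The map $J$ sends the canonical basis of $V_\mu$ to that of $V_{\mu_0}$, where $\mu_0=-\tau\mu$. Since $n(\mu_0)=n(\mu)$, Lemma~\ref{lem:bound} shows that the matrix of $v^{-d(\mu)}b^+J$ on $V_\mu$ has entries in $v^{-1}\mathbb A$. The coefficient therefore lies in $v^{-1}\Z[v^{-1}]$.
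\end{proof}

\subsection{The center}

\begin{proposition}\label{prop:central}
The element $Z_\la$ is central in $\cUi$.
\end{proposition}

\begin{proof}
It has degree zero, so it commutes with all $\K_\beta$. By \eqref{eq:R}, \eqref{eq:L} and \eqref{eq:chi},
\[
Z_\la B_i-B_iZ_\la=\sum_\mu\chi(\mu)[-\mu,w_\mu],
\]
where, for $u$ of degree $\mu+\tau\mu+\al_i$ and $h=\hf(\al_i-\al_j,\mu)$,
\[
\langle w_\mu,u\rangle=\langle t_\mu,\,v^h\dR_iu-v^{-h}\dL_iu\rangle
-\ep_i\langle t_{\mu+\al_j},\theta_ju\rangle+\ep_i\langle t_{\mu+\al_i},u\theta_j\rangle .
\]
By \eqref{eq:comm} in weight $-\tau\mu$, the first term equals $\ep_i\tr((u^+f_i-f_iu^+)J\mid V_\mu)$. On the other hand, \eqref{eq:J} gives
\begin{align*}
\tr(u^+f_iJ\mid V_\mu)&=\tr(e_ju^+J\mid V_{\mu+\al_j}),\\
\tr(f_iu^+J\mid V_\mu)&=\tr(u^+e_jJ\mid V_{\mu+\al_i}).
\end{align*}
Hence $w_\mu=0$.
\end{proof}

\begin{theorem}\label{thm:center}
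The dual canonical basis elements
\[
\K_\beta Z_\la=\fL_{\beta-\la,b_\la}\qquad(\la\in P^+_\vartheta,\ \beta\in P,\ \tau\beta=\beta)
\]
form a basis of the center of $\cUi$. Those with $\beta-\la\in Q$ form a basis of the center of $\tUi$, and those with $\beta-\la\in Q^+$ form a basis of the center of $\hUi$.
\end{theorem}

\begin{proof}
These elements are central by Proposition~\ref{prop:central}. They are distinct basis elements by Theorem~\ref{thm:basis}. It remains to prove that they span.

Let $z\neq0$ be central, and decompose it along the spaces $[\beta,\ff_\nu]$. Let $[\beta,y]$ be a nonzero component with $\hgt\nu$ maximal. Put $\beta_-=\beta-\tau\beta$. Commutation with the Cartan elements gives $\tau\nu=\nu$. By \eqref{eq:R} and \eqref{eq:L}, commutation with $B_i$ gives
\begin{equation}\label{eq:normal}
v^{-\hf(\al_i,\beta_-)}y\theta_i=v^{\hf(\al_i,\beta_-)}\theta_iy .
\end{equation}

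Let $M=\U^+m_0$ be the Verma module of lowest weight $\mu_0=-\hf(\nu+\beta_-)$. Regard $y$ as the functional $u^+m_0\mapsto\langle y,u\rangle$. By \eqref{eq:adj} and \eqref{eq:comm}, equation \eqref{eq:normal} says that $y$ vanishes on $\sum_if_iM$. Hence the right submodule $y\U=y\U^+$ of $M^*$ is finite-dimensional, and $y$ factors through a nonzero finite-dimensional quotient of $M$.

This quotient is $V(\la)$ for a dominant weight $\la$ with $w_0\la=\mu_0$. A functional on $V(\la)$ vanishing on $\sum_if_iV(\la)$ is a multiple of the coefficient of $\eta$. So $\nu=\la-w_0\la$, and therefore
\[
\nu-\beta_-=2\la,\qquad\nu+\beta_-=-2w_0\la .
\]
Applying $\tau$ to the first equation gives $\tau\la=-w_0\la$. It follows that $\la\in P^+_\vartheta$, that $y$ is a multiple of $t^\la_\la$, and that $\beta+\la$ is fixed by $\tau$.

Subtracting a multiple of $\K_{\beta+\la}Z_\la$ from $z$ removes the component $[\beta,y]$, and otherwise changes only components of smaller height. Induction proves the first assertion.

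An element of $\tUi$ or $\hUi$ which is central there is also central in $\cUi$. Both subalgebras are spanned by subsets of the dual canonical basis, so the other two assertions follow.
\end{proof}

\section{Multiplication of twisted traces}\label{sec:mult}

\subsection{Orbit Lie algebras}\label{subsec:orbit}

The map $\vartheta=-w_0\tau$ is a diagram involution. Its orbit Lie algebra $\fg_\vartheta$ is the semisimple Lie algebra with weight lattice $P^\vartheta$ and with one simple root for each $\vartheta$-orbit in $\I$. This root is $\al_i$, $\al_i+\al_{\vartheta i}$ or $2(\al_i+\al_{\vartheta i})$, according as $c_{i,\vartheta i}$ is $2$, $0$ or $-1$.

For $\la\in P^+_\vartheta$, let $\vartheta_\la$ be the operator on the simple $\fg$-module of highest weight $\la$ which fixes $\eta$ and induces the pinned automorphism $\vartheta$. Jantzen's theorem \cite{Ja73,KLP09} states that
\[
\sum_{\vartheta\mu=\mu}\tr(\vartheta_\la\mid V(\la)_\mu)\,e^\mu
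\]
is the character of the simple $\fg_\vartheta$-module of highest weight $\la$. Multiplying two such characters, one finds as in \cite{HS15} that the tensor product multiplicities of $\fg_\vartheta$ are
\begin{equation}\label{eq:N}
N_{\la\la'}^\nu=\tr(\vartheta_\la\otimes\vartheta_{\la'}\mid M_\nu).
\end{equation}
Here $M_\nu$ is the space of highest weight vectors of weight $\nu$ in the tensor product of the two $\fg$-modules.

For simple $\fg$ we have $\fg_\vartheta=\fg$, except in the following cases.
\[
\begin{array}{c|ccccc}
\fg & A_{2n-1}\ (n\geq2) & A_{2n} & D_{2n+1} & D_{2n} & E_6\\ \hline
\tau & \mathrm{id} & \mathrm{id} & \mathrm{id} & \neq\mathrm{id} & \mathrm{id}\\
\fg_\vartheta & B_n & C_n & C_{2n} & C_{2n-1} & F_4
\end{array}
\]

\subsection{Tensor products}

Fix $\la,\la'\in P^+_\vartheta$. Put $\Lambda=\la+\la'$, $V=V(\la)$, $V'=V(\la')$, $J=J_\la$ and $J'=J_{\la'}$. We use the symmetric coproduct, which differs from that of \cite{Lus93} by a Cartan twist. For $g\in\{e,f\}$, on $V_{m_1}\otimes V'_{m_2}$,
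\[
\Delta(g_i)=v^{-\hf(\al_i,m_2)}\,g_i\otimes1+v^{\hf(\al_i,m_1)}\,1\otimes g_i .
\]
The opposite coproduct $\Delta^{\rm op}$ has the opposite signs in the exponents. On the same space, define
\begin{gather*}
\cR=\sum_\ga r(\ga,m_1,m_2)\,T_\ga,\\
r(\ga,m_1,m_2)=(-1)^{\hgt\ga}\,v^{(\la,\la')-(m_1,m_2)+(\rho,\ga)+\hf(\ga,m_1-m_2)} .
\end{gather*}
Put $\cJ=(J\otimes J')\cR$.

\begin{lemma}\label{lem:R}
The operator $\cJ$ satisfies \eqref{eq:J} on $V\otimes V'$. Its square acts on each isotypic component by a rational power of $v$. At $v^{1/2}=1$, the operator $\cJ$ specializes to $J\otimes J'$.
\end{lemma}

\begin{proof}
We first show that $\cR\Delta(f_i)=\Delta^{\rm op}(f_i)\cR$. On $V_{m_1}\otimes V'_{m_2}$, consider the part of the difference which raises the weight of the first factor by $\ga$. It equals $r(\ga,m_1,m_2)$ times
\begin{align*}
&-v^{\hf(\al_i,m_1-\ga)}[T_{\ga+\al_i},f_i\otimes1]\\
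&\qquad+v^{\hf(\al_i,3m_1+\ga)}\,T_\ga(1\otimes f_i)
-v^{-\hf(\al_i,m_1+\ga)}\,(1\otimes f_i)T_\ga ,
\end{align*}
which is zero by \eqref{eq:T}. The formulas for $\cR$ and $\Delta$ are invariant under the Chevalley involution combined with the exchange of the two factors. So the same identity holds for $e_i$. Conjugation by $J\otimes J'$ takes $\Delta^{\rm op}(e_i)$ to $\Delta(f_{\tau i})$, and $\Delta^{\rm op}(f_i)$ to $\Delta(e_{\tau i})$. This proves \eqref{eq:J} for $\cJ$.

The vector $\eta\otimes\eta^-$ generates $V\otimes V'$, and $\cR$ multiplies it by a power of $v$. The same is true of the universal $R$-matrix, in the version whose first leg lies in the positive Borel part. So the two intertwiners agree up to a rational power of $v$. The formula for $\cR$ gives $(J\otimes J')\cR(J\otimes J')=\cR_{21}$, and hence $\cJ^2=\cR_{21}\cR$. The square of the braiding acts by a rational power of $v$ on each isotypic component of a tensor product of two simple modules \cite{Dr90}. This proves the second assertion.

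Finally, $\cR$ preserves the $\Z[v^{\pm1/2}]$-span of $\BB(\la)\otimes\BB(\la')$. At $v^{1/2}=1$ it commutes with $\fg$ and fixes the generator $\eta\otimes\eta^-$, so it becomes the identity.
\end{proof}

Define $t^{\cJ}_m\in\ff_{m+\tau m}$ by
$\langle t^{\cJ}_m,u\rangle=\tr\big(\Delta(u^+)\cJ\mid(V\otimes V')_m\big)$.

\begin{lemma}\label{lem:tensor}
We have $Z_\la Z_{\la'}=\sum_m\chi_\Lambda(m)\,[-m,t^{\cJ}_m]$.
\end{lemma}

\begin{proof}
Let $u=\theta_{i_1}\cdots\theta_{i_n}$. By \eqref{eq:adj} and \eqref{eq:leib},
\[
\langle xy,u\rangle=\sum\langle x,u_1\rangle\langle y,u_2\rangle .
\]
Here $\sum u_1\otimes u_2$ runs over the splittings of $u$ into two subwords. Each pair of positions $p$ in the first subword and $q$ in the second contributes a factor $v^{\pm\hf(\al_{i_p},\al_{i_q})}$, with the plus sign when $p>q$. Comparing with the definition of $\Delta$, we see that the block of $\Delta(u^+)$ from $V_{w_1}\otimes V'_{w_2}$ to $V_{m_1}\otimes V'_{m_2}$ is
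\begin{equation}\label{eq:block}
v^{\hf(m_2,w_1)-\hf(m_1,w_2)}\sum u_1^+\otimes u_2^+ .
\end{equation}

The degrees of all $t^\la_\mu$ and $t^{\la'}_\mu$ are fixed by $\tau$, so \eqref{eq:diamond} contributes no powers of $v$. Proposition~\ref{prop:prod} then gives, with $m=m_1+m_2$,
\[
Z_\la Z_{\la'}=\sum_{m_1,m_2,\ga}\chi_\la(m_1+\ga)\,\chi_{\la'}(m_2)\,v^{\phi}
\sum\big[-m,(t^\la_{m_1+\ga}\triangleleft a)(\tau a'\triangleright t^{\la'}_{m_2})\big],
\]
where $\phi=-\hf(\ga+\tau\ga,m)-\hf(\ga,\ga)$. By \eqref{eq:J} and cyclicity,
\begin{align*}
\langle t^\la_{m_1+\ga}\triangleleft a,u_1\rangle&=\tr(u_1^+Ja^+\mid V_{m_1}),\\
\langle\tau a'\triangleright t^{\la'}_{m_2},u_2\rangle&=\tr(u_2^+J'a'^-\mid V'_{m_2}).
\end{align*}
Apply \eqref{eq:block} with $w_1=-\tau(m_1+\ga)$ and $w_2=-\tau(m_2-\ga)$. It shows that the pairing of $\sum(t^\la_{m_1+\ga}\triangleleft a)(\tau a'\triangleright t^{\la'}_{m_2})$ with $u$ equals $v^{\hf(\tau\ga,m)}$ times the trace of the diagonal block of $\Delta(u^+)(J\otimes J')T_\ga$ on $V_{m_1}\otimes V'_{m_2}$. Finally,
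\[
\frac{\chi_\la(m_1+\ga)\,\chi_{\la'}(m_2)}{\chi_\Lambda(m)}
=(-1)^{\hgt\ga}v^{(\la,\la')-(m_1,m_2)+(\ga,m_1+\rho)+\hf(\ga,\ga)} .
\]
The product of this ratio with $v^{\phi+\hf(\tau\ga,m)}$ is $r(\ga,m_1,m_2)$. Summing over $\ga$ and over $m_1+m_2=m$ gives the lemma.
\end{proof}

\subsection{The structure constants}

\begin{theorem}\label{thm:mult}
For $\la,\la'\in P^+_\vartheta$, we have
\[
Z_\la Z_{\la'}=\sum_{\nu\in P^+_\vartheta}N_{\la\la'}^\nu Z_\nu .
\]
Thus the $\Z$-span of the $Z_\la$ is isomorphic to the representation ring of $\fg_\vartheta$, with $Z_\la$ corresponding to the simple module of highest weight $\la$.
\end{theorem}

\begin{proof}
Write $V\otimes V'=\bigoplus_\nu M_\nu\otimes V(\nu)$. By Lemma~\ref{lem:R}, $\cJ$ maps the summand indexed by $\nu$ to the one indexed by $\vartheta\nu$. So only the summands with $\vartheta\nu=\nu$ contribute to the traces. On such a summand, Schur's Lemma gives $\cJ=\cJ_\nu\otimes J_\nu$ for an operator $\cJ_\nu$ on $M_\nu$. Hence
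\begin{equation}\label{eq:dec}
t^{\cJ}_m=\sum_{\nu\in P^+_\vartheta}\tr(\cJ_\nu)\,t^\nu_m\qquad\text{for all }m .
\end{equation}
Since $\chi_\Lambda(m)=\chi_\Lambda(\nu)\chi_\nu(m)$, Lemma~\ref{lem:tensor} gives
\[
Z_\la Z_{\la'}=\sum_\nu c_\nu Z_\nu,\qquad c_\nu=\chi_\Lambda(\nu)\tr(\cJ_\nu).
\]

By Lemma~\ref{lem:R}, the operator $\cJ_\nu^2$ is a rational power of $v$. So $c_\nu$ is an integer times a rational power of $v$. The twisted traces are bar-invariant and commute with each other, so $\ov{c_\nu}=c_\nu$. Therefore $c_\nu\in\Z$.

It remains to evaluate $c_\nu$ at $v^{1/2}=1$. The families $(t^\nu_m)_m$ remain linearly independent after specialization, because $t^\nu_\nu=b_\nu^\vee$ and $t^\nu_m=0$ unless $m\leq\nu$. Comparing \eqref{eq:dec} with its classical counterpart, we see that $\tr(\cJ_\nu)$ specializes to the corresponding trace for the operator $J\otimes J'$ on the classical tensor product.

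Let $G$ be the simply connected group of $\fg$. Let $\dot w_0\in G$ be the product of the elements $\exp(-e_i)\exp(f_i)\exp(-e_i)$ along a reduced word for $w_0$. Then $\dot w_0\eta=\eta^-$. Conjugation by $\dot w_0$ sends $e_i$ to $-f_{i^*}$ and $f_i$ to $-e_{i^*}$, where $\al_{i^*}=-w_0\al_i$. Choose $\varepsilon$ in the maximal torus with $\al_i(\varepsilon)=-1$ for all $i$. For every $\kappa\in P^+_\vartheta$ we then have, classically,
\[
J_\kappa=(w_0\kappa)(\varepsilon)^{-1}\,\varepsilon\,\dot w_0\,\vartheta_\kappa ,
\]
since both sides satisfy \eqref{eq:J} and send $\eta$ to $\eta^-$. Applying this to $\kappa=\la,\la',\nu$, we find that the classical operator $\cJ_\nu$ is $(-1)^{\hgt(\Lambda-\nu)}\vartheta_\la\otimes\vartheta_{\la'}$ on $M_\nu$. This sign cancels the sign in $\chi_\Lambda(\nu)$, and \eqref{eq:N} gives $c_\nu=N_{\la\la'}^\nu$.
\end{proof}

\begin{remark}
In diagonal type, $\fg=\fg_0\oplus\fg_0$ and $\fg_\vartheta\cong\fg_0$. The algebra $\tUi$ is then the Drinfeld double of $\fg_0$, and its dual canonical basis is the double canonical basis \cite[Theorem D]{CLPRW2}. In this case Theorems~\ref{thm:center} and~\ref{thm:mult} give the based representation ring predicted in \cite{BG17}. We have not compared the normalization of $Z_\la$ with that of the traces in \cite{BG17} or \cite{Ko20}, and no proof above depends on such a comparison.
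\end{remark}

\end{document}
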